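\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\bR}{\mathbb{R}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\rank}{\operatorname{rank}}

\title{Generic global rigidity for polyhedral norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The problem of recognising globally rigid generic frameworks is shown to be coNP-hard for every polyhedral norm in dimension $d\ge2$, and coNP-complete for every rational one. This holds even for redundantly rigid frameworks whose joints lie near a fixed finite set. Frameworks with $2$-connected monochrome subgraphs are shown to be globally rigid for every polyhedral norm, provided they are generic. For the maximum norm, a counterexample is given to a recently stated planar characterisation, and it is shown that the complete graph $K_n$, $n\geq2$, has a generic globally rigid placement if and only if $n\ge 2d+1$.
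\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{bar-joint framework} $(G,p)$ in a normed space $X$ assigns a point $p_v\in X$ to each vertex $v$ of a finite simple graph $G$. It is \emph{globally rigid} if the lengths of its edges determine it up to an isometry of $X$. In Euclidean space this property is NP-hard to decide \cite{saxe}, but the difficulty is confined to special positions. For generic frameworks it depends only on the graph. It is characterised by the rank of a stress matrix \cite{con,ght} and, in the plane, by a combinatorial condition which can be tested in polynomial time \cite{jj}. There are similar theorems for analytic normed planes \cite{dhn} and for $\ell_p$-planes with $p$ even \cite{st}. For polyhedral norms, such as the $\ell_1$ and $\ell_\infty$ norms, infinitesimal rigidity can be read from an induced colouring of the edges \cite{kit,kp}. Dewar and Nixon \cite{dn} raised the problem of extending this analysis to global rigidity. In this article we determine the complexity of that problem. We show that, unless $\mathrm{P}=\mathrm{NP}$, there is no polyhedral norm in dimension at least two for which the globally rigid generic frameworks can be recognised efficiently.

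The closest earlier work is that of Dewar \cite{dew}, who proved that global rigidity is NP-hard for arbitrary frameworks in $(\bR^d,\|\cdot\|_\infty)$ and gave necessary conditions and sufficient conditions in the generic case. That preprint also states a polynomial-time characterisation for generic frameworks in $(\bR^2,\|\cdot\|_\infty)$. We show that this statement fails already for $K_5$ (Example \ref{ex:K5}).

In Section \ref{s:equiv} we describe the colourings which can occur for frameworks with the same edge lengths as a given generic one. This yields a finite criterion for global rigidity (Theorem \ref{t:criterion}). In Section \ref{s:suff} we show that a generic framework is globally rigid whenever its monochrome subgraphs are $2$-connected (Theorem \ref{t:twoconn}), and that such frameworks exist for every polyhedral norm. For the maximum norm this sufficient condition is due to Dewar.

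Section \ref{s:hard} contains the main result (Theorem \ref{t:hard} and Corollary \ref{c:complete}). Generic global rigidity is coNP-hard for every polyhedral norm, even when the framework is redundantly rigid, the graph has any prescribed connectivity and the joints lie near a fixed finite set. In Section \ref{s:max} we specialise to the maximum norm and determine which complete graphs have a generic globally rigid placement (Theorem \ref{t:complete}). We do not settle the corresponding existence question for arbitrary graphs.

\subsection{Preliminaries}

Throughout, $d\ge2$ and $X=(\bR^d,\|\cdot\|)$ is a polyhedral normed space. Thus
\[\|x\|=\max_{f\in F}f(x),\]
where $F=-F$ is a finite set containing one linear functional for each facet of the unit ball. For $f\in F$, the set
\[C_f=\{x\in X: f(x)>g(x)\text{ for all }g\in F\setminus\{f\}\}\]
is a non-empty open convex cone, and $C_{-f}=-C_f$. The points of these cones are the \emph{smooth} points of $X$. For a set $C\subseteq X$ we write $\pm C=C\cup(-C)$.

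Let $\bK$ be the subfield of $\bR$ generated by the coefficients of the members of $F$. A linear map $T$ is an isometry if and only if $f\mapsto f\circ T$ permutes $F$. Hence the linear isometries form a finite group $\Gamma$ of matrices over $\bK$. By the Mazur--Ulam theorem, every isometry of $X$ is a member of $\Gamma$ followed by a translation.

Let $G=(V,E)$ be a graph. A \emph{placement} of $G$ is a point $p\in X^V$, and it is \emph{generic} if its $d|V|$ coordinates are algebraically independent over $\bK$. Generic placements are dense in $X^V$. Write
\[\ell_G(p)=(\|p_v-p_w\|)_{vw\in E}.\]
Placements $p$ and $q$ are \emph{equivalent} if $\ell_G(p)=\ell_G(q)$, and \emph{congruent} if an isometry of $X$ carries one to the other. So $(G,p)$ is globally rigid when every placement equivalent to $p$ is congruent to $p$.

A \emph{colouring} $\psi$ of $G$ assigns a functional $\psi_{vw}\in F$ to each ordered pair of adjacent vertices, with $\psi_{wv}=-\psi_{vw}$. It determines a linear map
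\[R_\psi:X^V\to\bR^E,\qquad z\mapsto(\psi_{vw}(z_v-z_w))_{vw\in E},\]
and an open, possibly empty, polyhedral cone
\[U_\psi=\{q\in X^V: q_v-q_w\in C_{\psi_{vw}}\text{ for all }vw\in E\}.\]
For $f\in F$, the \emph{monochrome subgraph} $G_f$ of $\psi$ has vertex set $V$ and contains the edges with $\psi_{vw}=\pm f$. We say that $\psi$ is \emph{compatible} with $q$ if $R_\psi q=\ell_G(q)$. Every placement has a compatible colouring.

If $p\in U_\varphi$, then $\varphi$ is the only colouring compatible with $p$, and we say that $(G,p)$ is \emph{well-positioned with colouring $\varphi$}. Generic frameworks are well-positioned. A well-positioned framework is \emph{infinitesimally rigid} if $\ker R_\varphi$ contains only the constant vectors, that is, if $\rank R_\varphi=d|V|-d$. It is \emph{redundantly rigid} if it remains infinitesimally rigid when any one edge is deleted. If $z\in\ker R_\varphi$, then $p+tz$ is equivalent to $p$ for all small $t$. Since $\Gamma$ is finite, it follows that a well-positioned globally rigid framework is infinitesimally rigid.

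\section{Equivalent frameworks}\label{s:equiv}

In this section we compare the colouring of a generic framework with the colourings of equivalent frameworks. The idea of doing so through the ranges of the maps $R_\psi$ is taken from \cite{dew}.

\subsection{Monochrome cycles}

\begin{lemma}\label{l:range}
Let $(G,p)$ be generic and infinitesimally rigid, with colouring $\varphi$. If $q$ is equivalent to $p$ and $\psi$ is compatible with $q$, then $\ran R_\psi=\ran R_\varphi$.
\end{lemma}

\begin{proof}
The orthogonal complement of $\ran R_\psi$ has a basis in $\bK^E$. For each $\omega$ in this basis,
\[\omega\cdot R_\varphi p=\omega\cdot R_\psi q=0.\]
The functional $z\mapsto\omega\cdot R_\varphi z$ has coefficients in $\bK$ and vanishes at a generic point, so it is zero. Thus $\ran R_\varphi\subseteq\ran R_\psi$. Equality holds because $\rank R_\psi\le d|V|-d=\rank R_\varphi$.
\end{proof}

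\begin{lemma}\label{l:cycle}
Let $\varphi$ and $\psi$ be colourings with $\ran R_\psi=\ran R_\varphi$. Let $f\in F$ and let $H$ be a $2$-connected subgraph of the monochrome subgraph $G_f$ of $\varphi$. Then there exists $g\in F$ such that $\psi_{vw}=g$ whenever $vw\in E(H)$ and $\varphi_{vw}=f$.
\end{lemma}

\begin{proof}
Let $v_0,v_1,\dots,v_m=v_0$ be a cycle in $H$. Write $\varphi_{v_iv_{i-1}}=\epsilon_if$ with $\epsilon_i=\pm1$, and put $g_i=\epsilon_i\psi_{v_iv_{i-1}}$. Let $\omega\in\bR^E$ take the value $\epsilon_i$ on the edge $v_iv_{i-1}$ and vanish off the cycle. For every $z\in X^V$,
\[\omega\cdot R_\varphi z=\sum_{i=1}^m f(z_{v_i}-z_{v_{i-1}})=0.\]
Hence $\omega$ is also orthogonal to $\ran R_\psi$, that is,
\[\sum_{i=1}^m g_i(z_{v_i}-z_{v_{i-1}})=0,\qquad z\in X^V.\]
This forces $g_1=\dots=g_m$. Any two edges of $H$ lie on a common cycle, and the result follows.
\end{proof}

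\begin{corollary}\label{c:block}
Let $(G,p)$ be generic and infinitesimally rigid, and let $q$ be equivalent to $p$. If $f\in F$ and $H$ is a $2$-connected subgraph of $G_f$, then there exists $g\in F$ such that
\[g(q_v-q_w)=f(p_v-p_w),\qquad v,w\in V(H).\]
\end{corollary}

\begin{proof}
Choose $\psi$ compatible with $q$ and take $g$ from Lemmas \ref{l:range} and \ref{l:cycle}. The identity holds on the edges of $H$ because $R_\psi q=R_\varphi p$. Now sum along paths.
\end{proof}

\subsection{A criterion for global rigidity}

\begin{definition}
A colouring $\psi$ is a \emph{mate} of a colouring $\varphi$ if $\ran R_\psi=\ran R_\varphi$ and there is no $T\in\Gamma$ with $\psi_{vw}=\varphi_{vw}\circ T$ for all $vw\in E$. In this case we write
\[N_{\varphi,\psi}=\{p\in U_\varphi: R_\varphi p\in R_\psi(U_\psi)\}.\]
\end{definition}

The set $N_{\varphi,\psi}$ is open, since $R_\psi(U_\psi)$ is open in $\ran R_\psi=\ran R_\varphi$. The following is a generic counterpart of \cite[Theorem 1.1]{dew}.

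\begin{theorem}\label{t:criterion}
Let $(G,p)$ be a generic framework in $X$ with colouring $\varphi$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $(G,p)$ is globally rigid.
\item $(G,p)$ is infinitesimally rigid, and $p\notin N_{\varphi,\psi}$ for every mate $\psi$ of $\varphi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Both statements imply infinitesimal rigidity, so we assume it. Suppose $p\in N_{\varphi,\psi}$ and choose $q\in U_\psi$ with $R_\psi q=R_\varphi p$. Then $q$ is equivalent to $p$. If $Tq$ were a translate of $p$ for some $T\in\Gamma$, then $\varphi\circ T$ would be compatible with $q$, and so equal to $\psi$. Thus $q$ is not congruent to $p$.

Conversely, let $q$ be equivalent but not congruent to $p$, and let $\psi$ be compatible with $q$. By Lemma \ref{l:range}, $\ran R_\psi=\ran R_\varphi$. If $\psi=\varphi\circ T$ with $T\in\Gamma$, then $R_\varphi(Tq)=R_\varphi p$ and $Tq$ is a translate of $p$. So $\psi$ is a mate of $\varphi$.

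It remains to show that $q\in U_\psi$. Otherwise $h(q_v-q_w)=0$ for some edge $vw$ and some non-zero functional $h$ over $\bK$. Since $\ker R_\psi$ contains only the constant vectors, there exists $\omega\in\bK^E$ with $h(z_v-z_w)=\omega\cdot R_\psi z$ for all $z$. Then $\omega\cdot R_\varphi p=0$, so by genericity $\omega$ is orthogonal to $\ran R_\varphi=\ran R_\psi$. This gives $h=0$, a contradiction.
\end{proof}

\subsection{A necessary count}

The next statement is also a consequence of \cite[Theorem 1.2]{dew}. We give a direct proof, using the circle argument of Hendrickson \cite{hen}.

\begin{proposition}\label{p:count}
If $(G,p)$ is generic and globally rigid and $|V|\ge3$, then $|E|>d|V|-d$.
\end{proposition}

\begin{proof}
Let $Y$ be the quotient of $X^V$ by the constant vectors and put $N=\dim Y=d|V|-d$. Suppose $|E|\le N$. By infinitesimal rigidity, $R_\varphi$ induces an isomorphism $Y\to\bR^E$. In particular, the edge lengths of $(G,p)$ are linearly independent over $\bK$. Delete one edge from $G$ to obtain a graph $H$. Its flexes form a line in $Y$, so $H$ is connected because $d\ge2$. Hence
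\[M=\{z\in Y:\ell_H(z)=\ell_H(p)\}\]
is compact.

The vector $\ell_H(p)\in\bR^{N-1}$ lies in no proper subspace defined over $\bK$. So if $z\in M$ lies in a subspace $Z\subseteq Y$ defined over $\bK$, then $R_\psi(Z)=\bR^{N-1}$ for every colouring $\psi$ of $H$ compatible with $z$. Apply this to the faces of the arrangement of hyperplanes $(f-g)(z_v-z_w)=0$, where $f\neq g$ and $vw\in E$. We find that $M$ meets only faces of dimension $N$ or $N-1$. Near a point of the first kind $M$ is a line. Near a point of the second kind it is a union of two half-lines, one on each side of the face. Thus $M$ is a compact $1$-manifold without boundary.

The fixed space in $Y$ of a non-identity element of $\Gamma$ is defined over $\bK$ and has codimension at least $|V|-1\ge2$, so it misses $M$. Hence $M/\Gamma$ is a disjoint union of circles. The length of the deleted edge is a continuous function on $M/\Gamma$ which is strictly monotone near the class of $p$. It therefore takes the same value at another point of the same circle, contradicting global rigidity.
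\end{proof}

\section{Globally rigid frameworks}\label{s:suff}

We now show that globally rigid generic frameworks exist for every polyhedral norm. They will serve as the fixed part of the construction in Section \ref{s:hard}.

\subsection{A sufficient condition}

For the maximum norm, the following result is \cite[Theorem 1.7]{dew}.

\begin{theorem}\label{t:twoconn}
Let $(G,p)$ be a generic framework in $X$. If $G_f$ is $2$-connected for every $f\in F$, then $(G,p)$ is globally rigid.
\end{theorem}

\begin{proof}
If $z\in\ker R_\varphi$, then $f(z_v)$ is independent of $v$ for each $f\in F$, so $z$ is constant. Thus $(G,p)$ is infinitesimally rigid. In particular $|E|\ge d|V|-d$, so $|V|\ge 2d$ and the differences $p_v-p_w$ span $X$.

Let $q$ be equivalent to $p$. By Corollary \ref{c:block} there is a map $\pi:F\to F$ with
\[\pi(f)(q_v-q_w)=f(p_v-p_w),\qquad f\in F,\ v,w\in V.\]
This identity shows that $\pi$ is injective, so $\pi$ is a permutation. Choose a basis $f_1,\dots,f_d\in F$ of the dual space and define a linear map $T$ by $f_i\circ T=\pi(f_i)$. Then $T(q_v-q_w)=p_v-p_w$ for all $v,w$. Hence $T$ is invertible and the differences $q_v-q_w$ span $X$. For each $f\in F$, the functionals $f\circ T$ and $\pi(f)$ agree on these differences and so are equal. Thus $T\in\Gamma$, and $q$ is congruent to $p$.
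\end{proof}

\subsection{Cores}

\begin{lemma}\label{l:Q}
There is a finite set $Q\subset X$, with $0\in Q$ and $|Q|\geq2$, such that for each $f\in F$ the graph on $Q$ whose edges are the pairs $xy$ with $x-y\in\pm C_f$ is connected.
\end{lemma}

\begin{proof}
Let $D$ be the closed Euclidean unit ball, with interior $D^\circ$. Fix $f\in F$ and call $x$ and $y$ neighbours if $x-y\in\pm C_f$. This is an open condition. Every $x\in D$ has a neighbour in $D^\circ$. This is clear for $x=0$. Otherwise, choose $u\in C_f$ which is not orthogonal to $x$ and take $x+tu$, with $t$ small and of the appropriate sign.

It follows that the components of the neighbour graph on $D^\circ$ are open sets, so there is only one. By compactness, there is a finite set $Q_f\subset D^\circ$ which contains a neighbour of every point of $D$. Adding finitely many paths, we may assume that $Q_f$ induces a connected graph. Now take $Q=\{0\}\cup\bigcup_{f\in F}Q_f$.
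\end{proof}

Every dilate of $Q$ has the same property. Given $k\ge2$, the \emph{core} on $Q$ is the framework which has $k$ vertices at each point of $Q$, two vertices being adjacent when the difference of their positions is smooth. Each of its monochrome subgraphs is obtained from a connected graph on at least two vertices by replacing every vertex with $k$ copies, and so is $k$-connected. Theorem \ref{t:twoconn} now gives the following.

\begin{corollary}\label{c:core}
Every generic framework with the same graph and colouring as a core is globally rigid.
\end{corollary}

\section{The complexity of generic global rigidity}\label{s:hard}

The aim of this section is to encode Boolean formulae in generic frameworks. Reductions which rely on exact coincidences among edge lengths, as in \cite{saxe}, are destroyed by a generic perturbation. We use instead two devices which persist on open sets. The first is a monochrome triangle which has two possible positions. The second is an edge whose length is unaffected by a change of position precisely when a certain inequality holds.

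\subsection{Stops and switches}

Fix a basis $f_1,\dots,f_d\in F$ of the dual space, and a unit vector $e$ with $f_1(e)=\dots=f_{d-1}(e)=0$.

\begin{lemma}\label{l:stop}
There exist $b\in X$ and $\delta\in(0,1]$ such that the following hold whenever $h\in\bR$ and $\|x-(b+he)\|\le\delta$.
\begin{enumerate}[(i)]
\item If $1\le h\le7$, then $x\in C_{f_1}$.
\item If $h\le-1$, then $\|x\|>f_1(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\gamma(x)=\max_{g\in F\setminus\{f_1\}}(g-f_1)(x)$ is convex, positively homogeneous and $2$-Lipschitz. It is negative exactly on $C_{f_1}$, and positive exactly where $\|x\|>f_1(x)$. Choose $c\in C_{f_1}$. Since $f_1(e)=0$, we have $\gamma(c-te)>0$ for large $t$. So $\gamma(c-te)=0$ for some $t>0$, and after rescaling $c$ we may take $t=7$.

Put $b=c-7e$ and $\kappa=-\gamma(c)/7>0$. By convexity, $\gamma(b+he)\le-\kappa h$ for $0\le h\le7$, and $\gamma(b+he)\ge-\kappa h$ for $h\le0$. It suffices to take $\delta=\min\{1,\kappa/3\}$.
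\end{proof}

\begin{lemma}\label{l:switch}
There exist $g_+,g_-\in F$ with $g_+(e)>0>g_-(e)$, a linear map $S:X\to X$, an open cone $W\subseteq C_{g_+}$ and a vector $u\in W$ with the following properties.
\begin{enumerate}[(i)]
\item $\|u-e\|\le\delta/10$ and $\|Su+e\|\le\delta/10$.
\item $S(W)\subseteq C_{g_-}$, and $Sx-x\in\bR e$ for all $x\in X$.
\item If $x\in\pm W$, then the line $x+\bR e$ contains exactly two vectors of norm $\|x\|$, namely $x$ and $Sx$.
\end{enumerate}
\end{lemma}

\begin{proof}
The non-smooth unit vectors lie in finitely many faces of dimension at most $d-2$. So there are arbitrarily small $m\in X$ for which the line $m+\bR e$ meets the unit sphere in two smooth points. These points tend to $e$ and $-e$ as $m\to0$. Thus we can choose unit vectors $u\in C_{g_+}$ and $u'\in C_{g_-}$, for some $g_+,g_-\in F$, with $u-u'\in\bR e$, $\|u-e\|\le\delta/10$ and $\|u'+e\|\le\delta/10$. Then $g_+(e)>0>g_-(e)$. Define
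\[Sx=x+\frac{g_+(x)-g_-(x)}{g_-(e)}\,e,\qquad W=C_{g_+}\cap S^{-1}(C_{g_-}).\]
The vector $Sx$ is the unique point of $x+\bR e$ at which $g_-$ takes the value $g_+(x)$. Hence $Su=u'$, so $u\in W$, and $(i)$ and $(ii)$ hold.

If $x\in W$, then $Sx\ne x$ and $\|Sx\|=g_-(Sx)=g_+(x)=\|x\|$. The convex function $t\mapsto\|x+te\|$ has non-zero derivative $g_+(e)$ at $0$, so it takes the value $\|x\|$ at most twice. This proves $(iii)$ for $x\in W$, and the case $x\in-W$ follows by symmetry.
\end{proof}

\subsection{Encoding a formula}

Let $\Psi$ be an instance of 3-SAT. Form a new instance $\Phi$ as follows. Introduce a variable $z$. Replace each clause $l_1\vee l_2\vee l_3$ of $\Psi$ by the two clauses
\[z\vee l_1\vee y,\qquad \bar y\vee l_2\vee l_3,\]
where $y$ is a new variable for each clause. Finally, add the clause $\bar x\vee\bar z\vee\bar z$ for every variable $x\ne z$, including the new ones.

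Let $\alpha_0$ be the assignment in which $z$ is the only true variable. It makes the \emph{first} literal of every clause of $\Phi$ true, and it is the only satisfying assignment in which $z$ is true. Hence $\Phi$ has a satisfying assignment other than $\alpha_0$ if and only if $\Psi$ is satisfiable.

We next build a graph $J$ whose vertices carry integer \emph{heights} $h(v)$. It has certain triangles, called \emph{switches}, and further edges, called \emph{stops}.
\begin{enumerate}[(a)]
\item For each variable $x$ of $\Phi$ there is a switch on three \emph{variable vertices} $r_x,[x],[\bar x]$. We put $h(r_x)=-3$. For a literal $l$, we put $h([l])=-4$ if $l$ is true under $\alpha_0$, and $h([l])=-2$ otherwise.
\item For each clause $l_1\vee l_2\vee l_3$ of $\Phi$ there are five \emph{clause vertices} $r,s,c_1,c_2,c_3$, of heights $0,-1,-3,1,3$ respectively. They carry two switches, $\{r,s,c_3\}$ and $\{s,c_1,c_2\}$.
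\item The stops for this clause are the edges
\[c_1[l_1],\qquad c_2[\bar l_1],\quad c_2[l_2],\qquad c_3[\bar l_1],\quad c_3[l_3],\]
where a repeated edge is included only once.
\end{enumerate}
The vertices $r_x$ and $r$ are called \emph{roots}.

Let $A$ be a set of switches. Define $h^A$ to be the height function which agrees with $h$ on the roots, has the same differences as $h$ on each switch outside $A$, and has the opposite differences on each switch in $A$. For every variable $x$, one of $[x],[\bar x]$ has $h^A$-height $-4$ and the other has $h^A$-height $-2$. Declaring the literals of height $-4$ to be true defines an assignment $\alpha^A$. The heights in a clause are as follows.
\[
\begin{array}{l|rrr}
\text{switches of the clause in }A&h^A(c_1)&h^A(c_2)&h^A(c_3)\\ \hline
\text{neither}&-3&1&3\\
\{s,c_1,c_2\}\text{ only}&1&-3&3\\
\{r,s,c_3\}\text{ only}&-1&3&-3\\
\text{both}&3&-1&-3
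\end{array}
\]
For each stop $c[l]$ we therefore have
\begin{equation}\label{e:gap}
h^A(c)-h^A([l])\in\{-1,1,3,5,7\}.
\end{equation}
We call $A$ \emph{admissible} if this difference is positive for every stop.

\begin{lemma}\label{l:sat}
The empty set is admissible. There is a non-empty admissible set if and only if $\Psi$ is satisfiable.
\end{lemma}

\begin{proof}
The difference in \eqref{e:gap} is $-1$ exactly when $h^A(c)=-3$ and $l$ is false under $\alpha^A$. In each clause exactly one vertex $c_i$ has height $-3$. So $A$ is admissible if and only if, in each clause, the literals joined to this vertex are all true under $\alpha^A$.

In particular the empty set is admissible, and $\alpha^A$ satisfies $\Phi$ for every admissible $A$. Conversely, every satisfying assignment of $\Phi$ is $\alpha^A$ for some admissible $A$: choose a row of the table in which $c_i$ has height $-3$, where $l_i$ is the first true literal of the clause.

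Finally, suppose that $A$ is admissible and $\alpha^A=\alpha_0$. Then $A$ contains no variable switch. In every clause $\bar l_1$ is false, so only the first row of the table can occur. Thus $A$ is empty. It follows that a non-empty admissible set exists if and only if $\Phi$ has a satisfying assignment other than $\alpha_0$.
\end{proof}

\subsection{The frameworks}

Fix $k\ge2$ and a set $Q$ as in Lemma \ref{l:Q}. Since $0\in Q$, there is a point $y_i\in Q\cap\pm C_{f_i}$ for each $i=1,\dots,d$. After dilating $Q$ we may assume that
\begin{equation}\label{e:anchor}
y_i+x\text{ lies in the same cone as }y_i\text{ whenever }\|x\|\le\|b\|+6.
\end{equation}
Let $G=(V,E)$ be the disjoint union of $J$ and the graph of the core on $Q$, together with the following edges, called \emph{anchors}. Every vertex of $J$ is joined to the $k$ core vertices at each of $y_1,\dots,y_{d-1}$. Every root is also joined to the $k$ core vertices at $y_d$. The core is $k$-connected and every other vertex has at least $k$ neighbours in it, so $G$ is $k$-connected.

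Let $b_v=0$ for a variable vertex and $b_v=b$ for a clause vertex. Extend the placement of the core to a placement $p^0$ of $G$ by setting
\[p^0_v=b_v+h(v)u,\qquad v\in V(J).\]
The values of $p^0$ lie in a finite set $P\subset X$ which does not depend on $\Psi$.

Given any placement $p$ of $G$ and a set $A$ of switches, define $p^A$ as follows. It agrees with $p$ on the core and on the roots, and for vertices $v,w$ of a common switch,
\[p^A_v-p^A_w=\begin{cases}S(p_v-p_w)&\text{if the switch belongs to }A,\\ p_v-p_w&\text{otherwise.}\end{cases}\]
This is consistent because $S$ is linear and the switches form chains of one or two triangles, each chain containing a single root. By Lemma \ref{l:switch}$(ii)$,
\begin{equation}\label{e:vertical}
p^A_v-p_v\in\bR e,\qquad v\in V.
\end{equation}

\begin{lemma}\label{l:eps}
There exists $\varepsilon\in(0,1]$, independent of $\Psi$, such that the following hold whenever $\|p_v-p^0_v\|<\varepsilon$ for all $v\in V$.
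\begin{enumerate}[(i)]
\item The core is well-positioned under $p$, with the same colouring as under $p^0$.
\item $p_v-p_w\in\pm W$ for every edge $vw$ of a switch.
\item $\|p^A_v-b_v-h^A(v)e\|\le\delta/2$ for all $v\in V(J)$ and all sets $A$ of switches.
\end{enumerate}
\end{lemma}

\begin{proof}
Statements $(i)$ and $(ii)$ hold for $p^0$, since the three heights in a switch are distinct. They are open conditions on finitely many vectors, which do not depend on $\Psi$.

For $(iii)$, observe that $(p^0)^A_v=b_v+mu+m'Su$ for integers $m,m'$ with $m-m'=h^A(v)$ and $|m|+|m'|\le4$. So by Lemma \ref{l:switch}$(i)$, the estimate holds for $p^0$ with $2\delta/5$ in place of $\delta/2$. Each vertex of $J$ is reached from a root along at most two switch edges, so
\[\|p^A_v-(p^0)^A_v\|\le(1+4\max\{1,\|S\|\})\varepsilon.\]
The result follows on taking $\varepsilon$ small.
\end{proof}

For the rest of this subsection, $p$ is a placement as in Lemma \ref{l:eps}.

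\begin{lemma}\label{l:redundant}
The framework $(G,p)$ is well-positioned and redundantly rigid, and its colouring does not depend on $p$. Moreover, $p^A$ is equivalent to $p$ if and only if $A$ is admissible.
\end{lemma}

\begin{proof}
By Lemma \ref{l:eps}$(iii)$, $\|p^A_v\|\le\|b\|+5$ for $v\in V(J)$. So by \eqref{e:anchor}, under every $p^A$ the vector along an anchor to a vertex at $y_i$ lies in the same cone as $y_i$. For a stop $c[l]$, the vector $p^A_c-p^A_{[l]}$ is within $\delta$ of $b+(h^A(c)-h^A([l]))e$, so Lemma \ref{l:stop} applies to it.

Taking $A$ to be empty, we see that $(G,p)$ is well-positioned. The anchors at $y_i$ have colour $\pm f_i$, the stops have colour $\pm f_1$ and the switches have colour $\pm g_+$. The placements under consideration form a connected set, so the colouring is the same for all of them.

Now let $A$ be arbitrary. Passing from $p$ to $p^A$ does not move the core or the roots. It preserves the lengths of the anchors at $y_1,\dots,y_{d-1}$ by \eqref{e:vertical}, and those of the switch edges by Lemma \ref{l:switch}$(iii)$. For a stop $c[l]$, the vector $x=p^A_c-p^A_{[l]}$ satisfies $f_1(x)=\|p_c-p_{[l]}\|$ by \eqref{e:vertical}. So the length of the stop is preserved if and only if $\|x\|=f_1(x)$. By \eqref{e:gap} and Lemma \ref{l:stop}, this happens exactly when $h^A(c)>h^A([l])$.

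Finally, delete any edge of $G$ and let $\zeta$ lie in the kernel of the resulting map $R_\varphi$. The monochrome subgraphs of the core remain connected, so after subtracting a constant, $\zeta$ vanishes on the core. Every vertex $v$ of $J$ retains an anchor at each of $y_1,\dots,y_{d-1}$, so $\zeta_v\in\bR e$. Every root also retains an anchor at $y_d$, so $\zeta$ vanishes on the roots. Every switch remains connected and $g_+(e)\neq0$, so $\zeta=0$.
\end{proof}

\begin{proposition}\label{p:all}
If $p$ is generic, then every placement equivalent to $p$ is congruent to $p^A$ for some admissible set $A$. If $A$ is non-empty, then $p^A$ is not congruent to $p$.
\end{proposition}

\begin{proof}
Let $q$ be equivalent to $p$. By Corollary \ref{c:core}, we may apply an isometry and assume that $q=p$ on the core.

Fix $i\in\{1,\dots,d\}$. The core edges of colour $\pm f_i$, together with the anchors at $y_i$, form a $2$-connected subgraph $H_i$ of $G_{f_i}$. By Corollary \ref{c:block}, there exists $g\in F$ with $g(q_v-q_w)=f_i(p_v-p_w)$ for all $v,w\in V(H_i)$. Taking $v$ and $w$ to be distinct core vertices, we see by genericity that $g=f_i$. Hence $f_i(q_v)=f_i(p_v)$ for all $v\in V(H_i)$. It follows that $q_v-p_v\in\bR e$ for every vertex $v$, and that $q_v=p_v$ for every root.

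Consider a switch, and orient each of its edges $vw$ so that $p_v-p_w\in W$. By Lemma \ref{l:switch}, either $q_v-q_w=p_v-p_w\in C_{g_+}$, or $q_v-q_w=S(p_v-p_w)\in C_{g_-}$. The switch is a $2$-connected subgraph of $G_{g_+}$. So by Corollary \ref{c:block}, there is a single $g\in F$ with
\[g(q_v-q_w)=g_+(p_v-p_w)=\|q_v-q_w\|\]
on all three edges. The first alternative forces $g=g_+$ and the second forces $g=g_-$, so the same alternative holds on all three edges. Thus $q=p^A$ for some $A$, and $A$ is admissible by Lemma \ref{l:redundant}.

If $A$ is non-empty, then $p^A\ne p$. The two placements agree on the core, whose points affinely span $X$, so they are not congruent.
\end{proof}

\subsection{The main theorem}

\begin{theorem}\label{t:hard}
Let $X$ be a polyhedral normed space of dimension $d\ge2$ and let $k\ge2$. There exist a finite set $P\subset X$, a number $\varepsilon>0$ and a polynomial-time algorithm which converts an instance $\Psi$ of 3-SAT into a $k$-connected graph $G=(V,E)$ and a map $p^0:V\to P$, such that the following hold for every placement $p$ with $\max_v\|p_v-p^0_v\|<\varepsilon$.
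\begin{enumerate}[(i)]
\item $(G,p)$ is well-positioned and redundantly rigid, and its colouring does not depend on $p$.
\item If $p$ is generic, then $(G,p)$ is globally rigid if and only if $\Psi$ is unsatisfiable.
\end{enumerate}
\end{theorem}

\begin{proof}
The core, the set $P$ and the number $\varepsilon$ depend only on $X$ and $k$. The graph $J$, the anchors and the labelling $p^0$ are computed from $\Psi$ in polynomial time. Statement $(i)$ is contained in Lemma \ref{l:redundant}. By that lemma and Proposition \ref{p:all}, a generic framework $(G,p)$ is globally rigid if and only if there is no non-empty admissible set. Now apply Lemma \ref{l:sat}.
\end{proof}

A generic placement cannot be written down exactly, so we specify it by an approximation. Suppose that the functionals in $F$ are rational, and consider the following problem.

\begin{quote}
\textsc{Generic global rigidity in $X$}. Given a graph $G$, a rational placement $p^0$ and a rational number $\varepsilon>0$, decide whether every generic framework $(G,p)$ with $\max_v\|p_v-p^0_v\|<\varepsilon$ is globally rigid.
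\end{quote}

\begin{corollary}\label{c:complete}
For every rational polyhedral normed space $X$ of dimension at least two, \textsc{Generic global rigidity in $X$} is coNP-complete.
\end{corollary}

\begin{proof}
For hardness, apply Theorem \ref{t:hard}, replacing each point of $P$ by a rational point within distance $\varepsilon/2$, and $\varepsilon$ by a positive rational number at most $\varepsilon/2$.

For membership, let $B$ be the open polyhedron of placements specified by the input. Generic placements are dense and the sets $U_\varphi$ and $N_{\varphi,\psi}$ are open. So by Theorem \ref{t:criterion}, the answer is negative if and only if there is a colouring $\varphi$ such that either $\rank R_\varphi<d|V|-d$ and $B$ meets $U_\varphi$, or $B$ meets $N_{\varphi,\psi}$ for some mate $\psi$. The colourings serve as a certificate. Indeed, $\Gamma$ is a fixed finite group, and the remaining conditions are rank computations and the feasibility of rational systems of linear equations and strict inequalities. These can be checked in polynomial time \cite{sch}.
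\end{proof}

\begin{remark}
In Euclidean space, generic global rigidity is certified by a stress matrix of maximal rank \cite{con,ght}. Theorem \ref{t:hard} shows that for polyhedral norms there is no certificate which can be checked in polynomial time, unless $\mathrm{NP}=\mathrm{coNP}$. The obstruction is combinatorial rather than numerical, since the hard instances are graphs with vertex labels from a fixed finite set.
\end{remark}

\section{Application to \texorpdfstring{$(\bR^d,\|\cdot\|_\infty)$}{the maximum norm}}\label{s:max}

In this section $X=(\bR^d,\|\cdot\|_\infty)$. Then $F$ consists of the coordinate functionals and their negatives, and a colouring has $d$ monochrome subgraphs $G_1,\dots,G_d$. The map $R_\varphi$ is the direct sum of oriented incidence matrices of these subgraphs. In particular, a well-positioned framework is infinitesimally rigid if and only if each $G_i$ is connected. This is due to Kitson and Power \cite{kp}, and is a case of the decomposition of Kitson and Levene for product norms \cite[Section 4]{kl}.

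It follows that redundant rigidity is the same as $2$-edge-connectivity of every $G_i$. So by Theorem \ref{t:hard}, vertex-connectivity cannot be replaced by edge-connectivity in Theorem \ref{t:twoconn}.

\subsection{Recolouring blocks}

By a \emph{block} of a connected graph we mean a bridge or a maximal $2$-connected subgraph. The mates in Theorem \ref{t:criterion} are obtained by recolouring blocks.

\begin{proposition}\label{p:mates}
Let $\varphi$ be a colouring whose monochrome subgraphs are connected. A colouring $\psi$ satisfies $\ran R_\psi=\ran R_\varphi$ if and only if
\begin{enumerate}[(i)]
\item the monochrome subgraphs of $\psi$ are connected, and
\item for each $f\in F$ and each block $H$ of the monochrome subgraph $G_f$ of $\varphi$, the functional $\psi_{vw}$ is the same for all $vw\in E(H)$ with $\varphi_{vw}=f$.
\end{enumerate}
\end{proposition}

\begin{proof}
Condition $(i)$ says that $\rank R_\psi=\rank R_\varphi$, and $(ii)$ is necessary by Lemma \ref{l:cycle}. Conversely, by the direct sum decomposition, the orthogonal complement of $\ran R_\varphi$ is spanned by the signed monochrome cycles $\omega$ used in the proof of that lemma. If $(ii)$ holds, then each of these is orthogonal to $\ran R_\psi$. Thus $\ran R_\psi\subseteq\ran R_\varphi$, and $(i)$ gives equality.
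\end{proof}

\begin{example}\label{ex:K5}
Consider the following placements of $K_5$ in $(\bR^2,\|\cdot\|_\infty)$.
\[
\begin{array}{c|ccccc}
&o&a_1&b_1&a_2&b_2\\ \hline
p&(0,0)&(4,1)&(-4,-1)&(-1,4)&(1,-4)\\
q&(0,0)&(4,-1)&(-4,1)&(1,4)&(-1,-4)
\end{array}
\]
In both, the edges at $o$ have length $4$, the edges $a_ib_i$ have length $8$ and the other four edges have length $5$. Both are well-positioned, with colourings $\varphi$ and $\psi$, say. These colourings agree on the triangles $oa_ib_i$, which have colour $i$. Under $\varphi$, the edges $a_1a_2,b_1b_2$ have colour $1$ and the edges $a_1b_2,b_1a_2$ have colour $2$. Under $\psi$ these colours are exchanged. Every monochrome subgraph is a triangle with two pendant edges.

By Proposition \ref{p:mates}, $\ran R_\psi=\ran R_\varphi$. If $\psi=\varphi\circ T$, then the two triangles force $T$ to be the identity, which is impossible. So $\psi$ is a mate of $\varphi$, and $p$ lies in the open set $N_{\varphi,\psi}$. Every generic framework near $(K_5,p)$ is therefore infinitesimally rigid but not globally rigid.
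\end{example}

\begin{remark}\label{r:dewar}
Theorem 1.4 of \cite{dew} states that a generic rigid framework in $(\bR^2,\|\cdot\|_\infty)$ is globally rigid if and only if its edge set is connected in the $(2,2)$-sparsity matroid. As noted there, $K_5$ has this property, so Example \ref{ex:K5} disproves the sufficiency.

That statement is deduced from \cite[Theorem 1.3]{dew}, according to which a generic framework that is rigid for $\|\cdot\|_\infty$, and globally rigid for $\|\cdot\|_s$ for infinitely many even $s$, is globally rigid for $\|\cdot\|_\infty$. Generic planar placements of $K_5$ are globally rigid for every even $s\geq4$ \cite{st}, so the example disproves this too. We neither prove nor disprove the existence statement in \cite[Corollary 1.5]{dew}.
\end{remark}

\subsection{Complete graphs}

In \cite{dew}, the existence of globally rigid placements of $K_n$ for $n\ge 2d+2$ is also derived from Theorem 1.3 of that paper. We give a direct construction, which reaches the optimal value $2d+1$. Superscripts will denote coordinates.

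Let $n\ge2d+1$. Label $2d$ of the vertices of $K_n$ as $a_1,b_1,\dots,a_d,b_d$, and call the others \emph{apex} vertices. Choose $11>L_1>\dots>L_d>10$, and define a placement $\tilde p$ by
\[
\tilde p^{\,j}_{a_i}=\begin{cases}L_i&\text{if }j=i,\\0&\text{if }j\ne i,\end{cases}
\qquad\qquad
\tilde p^{\,j}_{b_i}=\begin{cases}1&\text{if }j<i,\\-L_i&\text{if }j=i,\\-1&\text{if }j>i,\end{cases}
\]
and $\tilde p_c=(20,\dots,20)$ for each apex vertex $c$. The edges $ca_i$ have length $20$. Each of the following edges, where $i<j$, attains its length in exactly one coordinate, which is its colour.
\[
\begin{array}{c|cccccc}
\text{edge}&a_ib_i&cb_i&a_ia_j&b_ia_j&b_ib_j&a_ib_j\\ \hline
\text{length}&2L_i&20+L_i&L_i&L_j+1&L_i+1&L_j\\
\text{colour}&i&i&i&j&i&j
\end{array}
\]

\begin{lemma}\label{l:base}
The framework $(K_n,\tilde p)$ is globally rigid.
\end{lemma}

\begin{proof}
Let $q$ be equivalent to $\tilde p$. For each $i$, choose a coordinate in which $q_{a_i}$ and $q_{b_i}$ differ by $2L_i>20$. For $j\ne i$, the points $q_{a_j}$ and $q_{b_j}$ are at distance less than $12$ from both $q_{a_i}$ and $q_{b_i}$. In the chosen coordinate they are therefore less than $2$ from the midpoint of $q_{a_i}$ and $q_{b_i}$. In particular, the $d$ chosen coordinates are distinct. After applying an isometry, we have
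\[q^i_{a_i}=L_i,\qquad q^i_{b_i}=-L_i,\qquad |q^i_{a_j}|,\,|q^i_{b_j}|<2\quad(j\ne i).\]

Let $c$ be an apex vertex. The edges $ca_i$ show that $|q^j_c|<22$ for all $j$. So the length $20+L_i>30$ of $cb_i$ can only be attained in coordinate $i$, and $q^i_c=20$. Thus $q_c=\tilde p_c$. Using the edges $ca_i$ again, we obtain $q^j_{a_i}\ge0$ for all $i$ and $j$.

Now fix $i<j$. Each of the four edges between $\{a_i,b_i\}$ and $\{a_j,b_j\}$ must attain its length in coordinate $i$ or coordinate $j$. We consider them in turn.
\begin{enumerate}[(a)]
\item For $a_ia_j$, the difference in coordinate $j$ is $L_j-q^j_{a_i}<L_i$. So the length is attained in coordinate $i$, and $q^i_{a_j}=0$.
\item For $b_ia_j$, the difference in coordinate $i$ is now $L_i<L_j+1$. So $q^j_{b_i}=-1$.
\item For $b_ib_j$, the difference in coordinate $j$ is now $L_j-1<L_i+1$. So $q^i_{b_j}=1$.
\item For $a_ib_j$, the difference in coordinate $i$ is now $L_i-1<L_j$. So $q^j_{a_i}=0$.
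\end{enumerate}
Hence $q=\tilde p$.
\end{proof}

We pass to nearby placements by a compactness argument, as in the stability lemma of Connelly and Whiteley \cite{cw}.

\begin{theorem}\label{t:complete}
Let $n\ge2$. The following statements are equivalent.
\begin{enumerate}[(i)]
\item $K_n$ has a generic globally rigid placement in $(\bR^d,\|\cdot\|_\infty)$.
\item $K_n$ has a non-empty open set of globally rigid placements in $(\bR^d,\|\cdot\|_\infty)$.
\item $n\ge2d+1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since generic placements are dense, $(ii)$ implies $(i)$. If $(i)$ holds, then $n\ge3$ because $K_2$ is not infinitesimally rigid. Proposition \ref{p:count} then gives $\binom n2>d(n-1)$, which is $(iii)$.

Suppose $n\ge2d+1$, and let $H$ be the spanning subgraph formed by the edges in the table above. The framework $(H,\tilde p)$ is well-positioned, with colouring $\varphi$, say. Its $i$th monochrome subgraph contains $a_ib_i$ and joins every other vertex to $a_i$ or $b_i$, so $(H,\tilde p)$ is infinitesimally rigid. Hence two placements in the open set $U_\varphi$ which have the same edge lengths on $H$ are translates of each other.

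If $(ii)$ fails, then there are placements $p(m)\to\tilde p$ and placements $q(m)$ which are equivalent to $p(m)$ on $K_n$ but not congruent to it. After translating, the sequence $q(m)$ is bounded, so we may assume that it converges. By Lemma \ref{l:base} its limit is congruent to $\tilde p$, and after applying an isometry we may assume that $q(m)\to\tilde p$. For large $m$, both $p(m)$ and $q(m)$ lie in $U_\varphi$. They are then translates of each other, which is a contradiction.
\end{proof}

\begin{remark}
Generic placements of $K_{2d+1}$ near $\tilde p$ are globally rigid but not redundantly rigid. Indeed, $K_{2d+1}$ has $d(2d+1)$ edges, so redundant rigidity would force every monochrome subgraph to be a Hamilton cycle, whereas $b_1$ has degree $d+1\ge3$ in $G_1$. Thus Hendrickson's necessary condition \cite{hen} fails for the maximum norm in every dimension $d\ge2$. For $d=2$ this confirms the conclusion drawn in \cite{dew}, without using the statements discussed in Remark \ref{r:dewar}.
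\end{remark}

\end{document}
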